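# Second-order terms and exact codegree thresholds for tiling partite hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow, DeBiasio and Nagle determined the minimum codegree that forces a perfect tiling by $K_4^3-2e$. This hypergraph is both complete 3-partite and a sunflower, and we go beyond the known extensions of their theorem in both directions. For every complete $k$-partite $k$-graph we determine the threshold up to a power-saving error term. The exponent is optimal whenever a specified vertex class is large. We also characterize the complete $k$-partite $k$-graphs for which Mycroft's conjecture of a bounded error term holds. Finally, we determine the exact threshold for sunflowers with a nonempty kernel and at least three petals, apart from one family, for which we determine it to within one.

## 1. Introduction

Throughout, $k\ge3$. The *minimum codegree* $\delta(H)$ of a $k$-graph $H$ is the least number of edges containing a set of $k-1$ vertices. An *$F$-tiling* is a family of vertex-disjoint copies of $F$. It is an *$F$-factor* if it covers all vertices. For large $n$ divisible by $|V(F)|$, let $\delta(n,F)$ be the least integer such that every $n$-vertex $k$-graph with at least this minimum codegree has an $F$-factor.

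Czygrinow, DeBiasio and Nagle [2] proved that $\delta(n,K_4^3-2e)$ equals $n/4$ if $n/4$ is odd, and $n/4+1$ if $n/4$ is even.

### 1.1 Complete partite hypergraphs

Let $K=K(a_1,\dots,a_k)$ be the complete $k$-partite $k$-graph with class sizes $a_1\le\dots\le a_k$. Thus $K_4^3-2e=K(1,1,2)$. The single edge was settled by Rödl, Ruciński and Szemerédi [13], so we assume $a_k\ge2$. Put
$$m=\sum_i a_i,\qquad \sigma=\frac{a_1}{m},\qquad g=\gcd(a_1,\dots,a_k),\qquad d=\gcd\{a_i-a_j\},$$
$$p=\begin{cases}2&\text{if } g>1,\\ \text{the least prime factor of }d&\text{if } g=1<d,\\ \infty&\text{if } d=1,\end{cases}\qquad\quad \mu=\max\{\sigma,1/p\}.$$

To our knowledge, the best previous results are the following.

- Mycroft [12] proved $\delta(n,K)=\mu n+o(n)$. He conjectured that the error term is bounded.
- For $d=1$, Gao, Han and Zhao [5] bounded the error in terms of the Turán number of $K$, obtaining $O(n^{1-1/(a_1\cdots a_{k-1})})$. They found its order for certain $K$ with $a_{k-2}=1$. They also determined $\delta(n,K(1,\dots,1,2))\in\{\frac n{k+1},\frac n{k+1}+1\}$ exactly. They disproved the conjecture by showing [5, Proposition 1.2] that
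$$\delta(n,K)\ge\sigma n+\Omega(\sqrt n)\quad\text{whenever }a_{k-1}\ge2.\tag{1}$$
- For the 3-graphs $K(a,a,a)$, Hou, Liu and Ma [8] proved the error bound $O(n^{1-1/a})$ and showed that it is sharp for $a=2$.

Our first theorem covers every $K$. Write $P=a_2\cdots a_{k-1}$ and $Q=a_1\cdots a_{k-2}$.

**Theorem 1.** *Let $(s,a^*)=(P,a_k)$ if $\sigma\ge1/p$, and $(s,a^*)=(Q,a_{k-1})$ if $\sigma<1/p$.*

*(i) $\delta(n,K)=\mu n+O(n^{1-1/s})$.*

*(ii) If $s\ge2$, then $\delta(n,K)\ge\mu n+\Omega(\sqrt n)$.*

*(iii) If $s\ge2$ and $a^*$ is sufficiently large in terms of $k$ and $s$, then $\delta(n,K)=\mu n+\Theta(n^{1-1/s})$.*

For $d=1$, part (i) removes the factor $a_1$ from the exponent of [5]. For $d\ne1$, it appears to be the first improvement on $o(n)$ apart from $K(a,a,a)$. For example,
$$\delta(n,K(2,2,3))=\tfrac{2n}{7}+\Theta(\sqrt n),\qquad \delta(n,K(2,2,5))=\tfrac n3+\Theta(\sqrt n).$$
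The previous error bounds were $O(n^{3/4})$ and $o(n)$, respectively.

Listing the cases with $s=1$ decides Mycroft's conjecture for every complete $k$-partite $k$-graph.

**Corollary 2.** *We have $\delta(n,K)=\mu n+O(1)$ if and only if $K=K(1,\dots,1,2)$, or $K=K(1,\dots,1,u,t)$ with $1\le u\le t$ and $\gcd(u-1,t-1)>1$.*

### 1.2 Sunflowers

For $1\le b\le k-1$, the *sunflower* $F^k_{b,t}$ consists of $t$ edges of size $k$, any two of which intersect in the same $b$-set, the *kernel*. Thus $K_4^3-2e=F^3_{2,2}$, and $F^k_{k-1,t}=K(1,\dots,1,t)$.

For $t=2$ the exact threshold is known, by [2, 5] for $b=k-1$ and by Yu and Hou [14] for $b\le k-2$. For $t\ge3$ we know of nothing beyond Mycroft's asymptotic bound.

**Theorem 3.** *Let $t\ge3$, $F=F^k_{b,t}$ and $m=b+t(k-b)$. Let $p$ be the least prime factor of $t-1$. For large $n$ divisible by $m$, put*
$$\theta=\Big\lfloor\frac{n-2}{p}\Big\rfloor-k+3+\varepsilon,$$
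*where $\varepsilon=1$ in the following three cases and $\varepsilon=0$ otherwise:*

- *$p=2$ and $n\equiv3\pmod 4$;*
- *$p=2$, $4\mid m$, and $n/m$ is odd;*
- *$p$ is odd, $p\mid k$, and $p\nmid n/m$.*

*(i) If $b\le k-2$ or $p\le3$, then $\delta(n,F)=\theta$.*

*(ii) If $b=k-1$ and $p\ge5$, then $\theta\le\delta(n,F)\le\lfloor (n-3)/p\rfloor-k+4\le\theta+1$.*

The exception in (ii) is necessary: Section 7 ends with a case in which the threshold is $\theta+1$. We do not decide between the two values in general. We also leave open the order of the error in Theorem 1 when $s\ge3$ and $a^*$ is small.

**Methods.** Section 3 develops the exchange argument of [2]. Section 4 uses absorption [13], the reachability of Lo and Markström [10], and the lattice methods of Keevash and Mycroft [9], Han [6], and Han and Treglown [7]. The constructions start from the barriers in [12] and add a sparse hypergraph, as in [2, 5, 8]. One sparse hypergraph comes from Bukh's random algebraic method [1], which Ma, Yuan and Zhang [11] applied to hypergraphs.

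## 2. Conventions and tools

We often work with a sequence of hypergraphs with $n\to\infty$, and pass to subsequences freely. Implicit constants may depend on $K$ and on the sequence. They do not depend on $n$ or on the vertices and sets under consideration. "Almost every" means all but an $o(1)$ fraction.

A *neighbour* of a $(k-1)$-set $S$ is a vertex $v$ such that $S\cup\{v\}$ is an edge. The *link* of $v$ is the family of all such $S$.

We use Erdős's theorem [3] and its supersaturated form [4].

**(E1)** An $n$-vertex $r$-graph with no copy of $K(b_1,\dots,b_r)$ has $O(n^{r-1/(b_1\cdots b_{r-1})})$ edges.

**(E2)** A family of $\Omega(n^r)$ ordered $r$-tuples of distinct vertices contains $\Omega(n^{b_1+\dots+b_r})$ boxes $X_1\times\dots\times X_r$ with $|X_i|=b_i$.

We also use three standard additive facts.

**(A1)** Any $q$ elements of an abelian group of order $q$ have a nonempty zero-sum subsequence.

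**(A2)** If each of $z_1,\dots,z_{q-1}$ generates $\mathbb Z_q$, then their subset sums cover $\mathbb Z_q$. Indeed, adding $\{0,z_i\}$ enlarges any nonempty proper subset.

**(A3)** (Cauchy–Davenport.) If $p$ is prime and nonempty sets $D_i\subseteq\mathbb Z_p$ satisfy $\sum(|D_i|-1)\ge p-1$, then $\sum D_i=\mathbb Z_p$.

Given a labelling $\ell:V\to\mathbb Z_p$, write $W_j=\ell^{-1}(j)$ and $\ell(X)=\sum_{v\in X}\ell(v)$. Given also $c\in\mathbb Z_p$, call a $k$-set $e$ *proper* if $\ell(e)=c$, and *stray* otherwise.

**Lemma 4.** *Suppose $|W_j|=n/p+o(n)$ for all $j$. Let $J$ be an $r$-graph on $V$, with $r\ge2$, in which the neighbourhood of almost every $(r-1)$-set differs from some $W_j$ in $o(n)$ vertices. Then, along a subsequence, there is a permutation-invariant set $\mathcal T\subseteq\mathbb Z_p^r$ such that:*

- *every $(r-1)$-tuple has exactly one extension in $\mathcal T$;*
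- *$J$ differs in $o(n^r)$ edges from the family of all $r$-sets whose tuple of labels lies in $\mathcal T$.*

*Proof.* Take a random tuple in $W_{j_1}\times\dots\times W_{j_r}$. Resampling one coordinate changes whether it is an edge with probability $o(1)$. Resampling the coordinates in turn, we see that two independent tuples have the same status with probability $1-o(1)$. So each of these products has edge density $o(1)$ or $1-o(1)$. For fixed $j_1,\dots,j_{r-1}$, the $p$ densities sum to $1+o(1)$. Let $\mathcal T$ consist of the tuples of density $1-o(1)$. ∎

## 3. Near-perfect tilings

**Lemma 5.** *Every $n$-vertex $k$-graph $H$ with $\delta(H)\ge\sigma n$ has a $K$-tiling that covers all but $O(n^{1-1/P})$ vertices.*

*Proof.* Put $a=a_1$, and let $L$ be the $(k-1)$-graph $K(a_2,\dots,a_k)$. Any $a$ vertices, together with a copy of $L$ in their common link, form a copy of $K$. Set
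$$\gamma=\frac1{m^32^{m+3}},\qquad \xi=\frac{\gamma}{m2^{m+2}}.$$

Let $M$ be a maximum $K$-tiling, whose members we call *tiles*. Let $Y$ be the set of uncovered vertices. Then
$$\sigma|Y|=\sigma n-a|M|.\tag{2}$$

By (E1), there is a constant $w$ such that any $\xi\binom w{k-1}$ subsets of size $k-1$ of a $w$-set contain a copy of $L$ avoiding any $m^4$ prescribed vertices. We may assume $|Y|\ge w$. Fix $Y_0\subseteq Y$ of size $w$. Call a vertex set disjoint from $Y_0$ *rich* if its common link contains at least $\xi\binom w{k-1}$ subsets of $Y_0$.

**Step 1: few tiles lack a rich $a$-set.** Only $O(1)$ tiles contain a rich $(a+1)$-set. Otherwise, by the pigeonhole principle, $a$ such sets in different tiles have the same common link in $Y_0$. This link contains $a+1$ disjoint copies of $L$. So these $a$ tiles can be replaced by $a+1$ copies of $K$, contradicting maximality. Similarly, only $O(1)$ vertices of $Y\setminus Y_0$ are rich, since $a$ of them with the same link in $Y_0$ would give a new tile.

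Call a tile *full* if it contains a rich $a$-set, and let $f$ be the number of other tiles. Choose $S\in\binom{Y_0}{k-1}$ uniformly at random. In a tile with no rich $j$-set, the expected number of neighbours of $S$ is at most $j-1+m2^m\xi$. Therefore
$$\sigma n\le a|M|-f+(2^m+1)\xi n+O(1).$$
By (2), $f\le2^{m+1}\xi n$. So the tiles that are not full cover at most $\gamma n/2$ vertices.

**Step 2: an exchange principle.** Fix a rich $a$-set $A_T$ in each full tile $T$. Put
$$A=\bigcup_{T\text{ full}}A_T,\qquad B=(Y\setminus Y_0)\cup\bigcup_{T\text{ full}}(V(T)\setminus A_T).$$
Then $|A|\le\sigma n\le n/3$ and $|B|\ge n/2$. We claim:

> $(\ast)$ If $\mathcal D\subseteq M$, and $M'$ is a $K$-tiling inside $B\cup V(\mathcal D)$ with $|M'|\le m^2$, then $|M'|\le|\mathcal D|$.

To see this, replace $\mathcal D$ by $M'$. At most $m^3$ other tiles $T$ meet $M'$. Each of them is full, and its set $A_T$ is untouched. Rebuild each from $A_T$ and a fresh copy of $L$ in $Y_0$. The result is a tiling of size $|M|-|\mathcal D|+|M'|$, which proves $(\ast)$.

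Taking $\mathcal D=\emptyset$ shows that $H[B]$ is $K$-free, so it has $o(n^k)$ edges. Call $S\in\binom B{k-1}$ *good* if it has at least $(\sigma-\gamma)n$ neighbours in $A$. Then almost every $S\in\binom B{k-1}$ is good. A good set has at most $\gamma n$ non-neighbours in $A$. Moreover $|A|\ge(\sigma-\gamma)n$, so there are at least $n/(2m)$ full tiles.

**Step 3: counting usable vertices.** Call $v\notin Y_0$ *usable* if its link contains more than $Cn^{k-1-1/P}$ good sets. By (E1), we can choose the constant $C$ so that these sets contain a copy of $L$ avoiding any $m^3$ prescribed vertices.

We claim that fewer than $a$ usable vertices are uncovered, and that fewer than $a$ tiles contain more than $a$ usable vertices. If not, then for $r=0$ or $r=a$ there are a family $\mathcal D_0$ of $r$ tiles and a set $X\subseteq(Y\setminus Y_0)\cup V(\mathcal D_0)$ of $a(r+1)$ usable vertices.

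For each $x\in X$, choose in its link a copy $L_x$ of $L$ made of good sets. Choose these copies disjoint from each other and from $X$. They have at most $m^22^m$ edges in total. So all but $m^22^m\gamma n=n/(8m)$ vertices of $A$ are neighbours of all these edges. We can therefore choose $(a-1)(r+1)$ full tiles $T\notin\mathcal D_0$ whose sets $A_T$ consist of such common neighbours.

Split the union of these sets $A_T$ into sets $A_x$ of size $a-1$, one for each $x\in X$. The sets $\{x\}\cup A_x\cup V(L_x)$ span $a(r+1)$ disjoint copies of $K$. Outside $B$, they use only $r+(a-1)(r+1)=a(r+1)-1$ tiles. This contradicts $(\ast)$ and proves the claim.

Hence there are at most $a|M|+O(1)$ usable vertices. Averaging the codegree over the $\Omega(n^{k-1})$ good sets gives
$$\sigma n\le a|M|+O(1)+O\!\left(\frac{n\cdot n^{k-1-1/P}}{n^{k-1}}\right).$$
By (2), $|Y|=O(n^{1-1/P})$. ∎

## 4. The structure of hypergraphs without a factor

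**Proposition 6.** *Let $H$ be a sequence of $k$-graphs on $n$-sets $V$, with $m\mid n$ and with no $K$-factor. Suppose that*
$$\delta(H)\ge \frac np-o(n)\qquad\text{and}\qquad \frac{\delta(H)-\sigma n}{n^{1-1/P}+\log n}\to\infty.$$
*Then $p<\infty$. Moreover, along a subsequence there are a labelling $\ell:V\to\mathbb Z_p$, an element $c\in\mathbb Z_p$, a fixed finite cyclic group $G$, and a $G$-valued function $\phi$ on vertex sets of size divisible by $m$. The function $\phi$ is additive over disjoint unions, and the following hold.*

*(a) Each $W_j$ has size $n/p+o(n)$, and $H$ differs in $o(n^k)$ edges from the family of all proper $k$-sets. Every vertex lies in $\Omega(n^{k-1})$ proper edges of $H$.*

*(b) Let $j_1+\dots+j_k=c$. Suppose that in a copy $T$ of $K$ the vertices of the $i$th class have label $j_i$ for each $i$, with exactly one exception, which lies in the $k$th class. Then $\phi(T)$ generates $G$.*

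*(c) If $g=1$, then $G=\mathbb Z_p$ and $\phi(X)=\ell(X)-a_1c|X|/m$.*

*(d) If $|U|=O(1)$, $m$ divides $|U|$, and $\phi(U)=\phi(V)$, then $H-U$ has a $K$-factor.*

*Proof.* Call a vertex set *tileable* if it spans a $K$-factor. A *connector* for distinct vertices $u,v$ is a set $C$ avoiding both, such that $C\cup\{u\}$ and $C\cup\{v\}$ are tileable.

**Step 1: a partition with many connectors.** Join $u$ and $v$ in an auxiliary graph $R$ if their links share at least $\alpha n^{k-1}$ sets. Every link has $\Omega(n^{k-1})$ members, and each member has at least $\sigma n$ neighbours. So double counting gives $\delta(R)\ge\alpha n$ for a small constant $\alpha>0$.

If $uv\in R$, then $\Omega(n^k)$ edges of $H-\{u,v\}$ contain a member of the common link of $u$ and $v$. Applying (E2) with sides $a_1,\dots,a_{k-1},a_k-1$ gives $\Omega(n^{m-1})$ connectors of size $m-1$.

Consider partitions $V_1,\dots,V_r$ of $V$, along subsequences, with parts of size $\Omega(n)$ and with $o(n^2)$ edges of $R$ between parts. Each part has size at least $(\alpha-o(1))n$, so we may choose such a partition with $r$ maximal. After moving $o(n)$ vertices, every vertex has at least $2\eta n$ neighbours in $R$ within its own part, where $\eta=\alpha/(5r)$. By maximality of $r$, there is a constant $0<\beta<\eta$ such that every bipartition of a part into sets of size at least $\eta n$ has at least $2\beta n^2$ crossing edges.

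Fix $u\in V_i$, and let $X_1$ be its $R$-neighbourhood in $V_i$. Obtain $X_{j+1}$ from $X_j$ by adding all vertices of $V_i$ with at least $\beta n$ neighbours in $X_j$. If $|V_i\setminus X_j|\ge\eta n$, this adds at least $\beta n$ vertices. Otherwise $X_{j+1}=V_i$. So the process covers $V_i$ in $O(1)$ steps.

By induction, each $v\in V_i\setminus\{u\}$ is joined to $u$ by $\Omega(n^{j-1})$ walks of some length $j=O(1)$. Almost all of these walks are paths. The interior of such a path, together with disjoint connectors for its edges, is a connector for $u,v$. Thus *any two vertices in the same part have $\Omega(n^{jm-1})$ connectors of size $jm-1$, for some $j=O(1)$.*

**Step 2: the group.** The *index vector* of a set $X$ is $\mathbf i(X)=(|X\cap V_1|,\dots,|X\cap V_r|)$. Pass to a subsequence on which the number of copies of $K$ with each index vector is either $\Omega(n^m)$ or $o(n^m)$. Call vectors of the first kind *robust*. By (E2) there is at least one.

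Let $\Lambda\le\mathbb Z^r$ be generated by the robust vectors, and put $\phi(X)=\mathbf i(X)+\Lambda$. Let $\Phi$ be the set of values of $\phi$ on single vertices. Let $G$ be the subgroup generated by the differences of elements of $\Phi$. Then $\phi(X)\in G$ if and only if $m$ divides $|X|$. For $x\in\Phi$, the *fibre* of $x$ is $\{v:\phi(v)=x\}$. It has size $\Omega(n)$.

Pass to a further subsequence on which, for each $(x_1,\dots,x_k)\in\Phi^k$, the number of ordered edges with these values is $\Omega(n^k)$ or $o(n^k)$. Call tuples of the first kind *dense*. Dense tuples are closed under permutation. By the codegree condition, every $(k-1)$-tuple extends to a dense tuple. The pigeonhole principle and (E2) give
$$a_1x_1+\dots+a_kx_k=0\quad\text{for every dense tuple.}\tag{3}$$

There are only $o(n^{k+1})$ triples $(S,u,v)$ in which $u,v$ are neighbours of $S$ and $\phi(u)\ne\phi(v)$. Otherwise, fix the parts containing the $k+1$ vertices and apply (E2) with sides $a_1,\dots,a_k,1$. Delete from each box either the last vertex or one vertex of the $k$th side. This gives two robust vectors with difference $\mathbf i(u)-\mathbf i(v)$, a contradiction.

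So almost every $(k-1)$-set has all but $o(n)$ of its neighbours in a single fibre. Each fibre meets $\Omega(n^k)$ edges, so it plays this role for some $(k-1)$-set. Consequently,
$$\text{each fibre has size at least }\delta(H)-o(n),\quad\text{and so}\quad|\Phi|\le p.\tag{4}$$

**Step 3: identifying the group.** Assume for this step that $G\ne0$.

*Suppose $g=1$.* Since $k\ge3$, any $x,y\in\Phi$ occur together in a dense tuple. Placing them in positions $i,j$ and swapping them in (3) gives $(a_i-a_j)(x-y)=0$. So $dG=0$. In particular $G$ is finite, $d>1$, and $|G|\ge p$. Since $\gcd(a_1,d)=g=1$, multiplication by $a_1$ is an automorphism of $G$.

Fix $x_0\in\Phi$. Put $\ell(v)=\phi(v)-x_0$ and $\Psi=\Phi-x_0\subseteq G$. Equation (3) becomes
$$mx_0+a_1\sum_i(x_i-x_0)=0.$$
So $\sum_i(x_i-x_0)$ has the same value $c$ on all dense tuples, and $a_1c=-mx_0$.

Every $(k-1)$-tuple extends to a dense tuple and $0\in\Psi$, so $c-(\Psi+\Psi)\subseteq\Psi$. Thus $|\Psi+\Psi|\le|\Psi|$, which forces $\Psi+\Psi=\Psi$. So $\Psi$ is a subgroup. It generates $G$, and hence equals $G$. By (4), $|G|\le p$. Therefore $G\cong\mathbb Z_p$, and all fibres have size $n/p+o(n)$.

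The dense tuples are exactly those with label sum $c$. So $H$ has $o(n^k)$ stray edges. By the codegree condition, it then misses only $o(n^k)$ proper $k$-sets. Finally, $\phi(X)=\ell(X)+|X|x_0$ gives (c).

*Suppose $g>1$.* Now $p=2$. By (4), $\Phi=\{x_0,x_1\}$ and both fibres have size $n/2+o(n)$. Give the fibre of $x_j$ the label $j$, and apply Lemma 4 to $H$. Changing one coordinate of a tuple changes whether it belongs to $\mathcal T$. So $\mathcal T$ consists of all tuples with some fixed sum $c\in\mathbb Z_2$. The group $G$ is generated by $x_1-x_0$. Comparing (3) for two dense tuples that begin $x_0,x_0$ and $x_1,x_1$, and agree elsewhere, gives $(a_1+a_2)(x_1-x_0)=0$. So $G$ is finite.

In both cases the difference of any two distinct elements of $\Phi$ generates $G$, so (3) gives (b).

To finish (a), fix a vertex $v$. All but $o(n)$ vertices lie in at most $\alpha n^{k-1}/2$ stray edges. Choose such a vertex $u$ among the $R$-neighbours of $v$ in its own part. As $\ell(u)=\ell(v)$, at least $\alpha n^{k-1}/2$ members of their common link form proper edges with $v$.

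**Step 4: absorption.** We prove (d), now allowing $G=0$. This completes the proof, because if $G=0$ then (d) with $U=\emptyset$ gives a $K$-factor of $H$.

Let $q=|G|$. A *block* is a set $Z$ with $|Z|\le qm$ and $\phi(Z)=0$. An *absorber* for $Z$ is a tileable set $A$, disjoint from $Z$, such that $A\cup Z$ is tileable. We first show that, for some constant $h$, every block has $\Omega(n^h)$ absorbers of size $h$.

Write $\mathbf i(Z)+\sum_j\mathbf w'_j=\sum_j\mathbf w_j$ using robust vectors. Blocks have finitely many index vectors, so $O(1)$ terms suffice. Choose copies $T'_j$ and $T_j$ of $K$ with index vectors $\mathbf w'_j$ and $\mathbf w_j$, disjoint from each other and from $Z$. Pair the vertices $x$ of $Z\cup\bigcup T'_j$ bijectively with vertices $y$ of $\bigcup T_j$ in the same parts. Choose connectors $C_{xy}$ for these pairs, disjoint from everything chosen so far.

Let $A$ be the union of the copies and the connectors. The copies $T'_j$ and the sets $C_{xy}\cup\{y\}$ show that $A$ is tileable. The copies $T_j$ and the sets $C_{xy}\cup\{x\}$ show that $A\cup Z$ is tileable. Pad $A$ with further copies of $K$ to a fixed size $h$. Every choice of $i$ new vertices had $\Omega(n^i)$ options, so there are $\Omega(n^h)$ absorbers.

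Choose integers $z$ with $n^{1-1/P}+\log n=o(z)$ and $z=o(\delta(H)-\sigma n)$. Sample $z$ independent uniformly random $h$-sets. By Chernoff's bound and a union bound, with high probability every block has $\Omega(z)$ absorbers among them. The expected number of samples meeting $U$ or another sample is $O(z^2/n)=o(z)$. Discard these, and discard the samples that are not tileable. We obtain a family $\mathcal A$ of at most $z$ disjoint tileable sets avoiding $U$, which contains $\Omega(z)$ absorbers for every block.

After deleting $U$ and the members of $\mathcal A$, the minimum codegree is still at least $\sigma n$. Lemma 5 gives a tiling $M$ of the remaining hypergraph whose uncovered set $Y$ has size $o(z)$. We have
$$\phi(Y)+\sum_{X\in\mathcal A\cup M}\phi(X)=\phi(V\setminus U)=0.$$
By repeated use of (A1), the sum over $\mathcal A\cup M$ equals a sum over fewer than $q$ of its members. Remove those members and add their vertices to $Y$. Now $\phi(Y)=0$.

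Split $Y$ into $m$-sets, and use (A1) to group them into $o(z)$ blocks. Greedily assign to each block its own absorber from $\mathcal A$. This gives a $K$-factor of $H-U$. ∎

## 5. The upper bound in Theorem 1

For $K(1,\dots,1,2)$ the bound is in [5], so we exclude this case. Any other $K$ with $P=1$ is $K(1,\dots,1,t)$ with $t\ge3$, and has $\sigma<1/p$. So $\sigma\ge1/p$ implies $P\ge2$.

Suppose the bound fails. Then there is a sequence $H$ without $K$-factors such that $(\delta(H)-\mu n)/n^{1-1/s}\to\infty$. Proposition 6 applies, so $p<\infty$. Put $\Delta=\delta(H)-n/p$. Since $Q\le s$, we have $\Delta/n^{1-1/Q}\to\infty$.

We claim that for any set $U$ of bounded size, $H-U$ contains a copy $T$ of $K$ such that $\phi(T)$ generates $G$.

Choose $j$ with $|W_j|\le n/p$, and choose labels $j_1,\dots,j_{k-1}$ with sum $c-j$. Take disjoint sets $X_i\subseteq W_{j_i}\setminus U$ of size $\Omega(n)$. Let $\mathcal S$ be the family of transversals of $X_1,\dots,X_{k-1}$ that have at most $n/(2pa_1\cdots a_{k-1})$ non-neighbours in $W_j$. By (a), $|\mathcal S|=\Omega(n^{k-1})$.

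Each member of $\mathcal S$ has at least $\Delta-|U|$ neighbours outside $W_j\cup U$. So some vertex $v\notin W_j\cup U$ has $\Omega(\Delta n^{k-2})$ members of $\mathcal S$ in its link. By (E1), these contain a copy of the $(k-1)$-graph $K(a_1,\dots,a_{k-1})$. Each class of this copy lies in a single $X_i$, and different classes lie in different $X_i$.

The edges of this copy have $\Omega(n)$ common neighbours in $W_j\setminus U$. Take $a_k-1$ of them, together with $v$, as the last class of $T$. The claim follows from (b).

Applying the claim repeatedly gives $|G|-1$ disjoint copies of $K$, each of whose $\phi$-values generates $G$. By (A2), some subfamily has total value $\phi(V)$. By (d), this subfamily extends to a $K$-factor, a contradiction. ∎

## 6. The lower bounds in Theorem 1

### 6.1 A sparse hypergraph

We use [1, Lemma 5]: for all $s,D$ there is $C$ such that any $s$ polynomials of degree at most $D$ on $\mathbb F_q^s$ have either at most $C$, or at least $q-C\sqrt q$, common zeros.

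**Lemma 7.** *For $s\ge2$ there is $t_0=t_0(k,s)$ with the following property. Let $\rho>0$, let $n$ be large, and let $W$ be a subset of an $n$-set $V$ with $|W|\ge\rho n$. Then there is a $k$-graph $J$ on $V$ in which*

- *every $(k-1)$-set has at least $\rho n^{1-1/s}/5$ neighbours in $W$;*
- *any $s$ distinct $(k-1)$-sets have fewer than $t_0$ common neighbours.*

*Proof.* Take a prime $q\in[n^{1/s},2n^{1/s}]$, and regard $V$ as a subset of $\mathbb F_q^s$. Put $r=2ks^2$ and $D=k!\,rs$. Let $h$ be a uniformly random polynomial of degree at most $D$ in $ks$ variables. By interpolation, its values at any $D$ distinct points are independent and uniform. Define
$$f(x_1,\dots,x_k)=\sum_{\pi\in S_k}h(x_{\pi(1)},\dots,x_{\pi(k)}).$$
The values of $f$ on any $rs$ distinct $k$-subsets of $\mathbb F_q^s$ are then independent and uniform. Let $J$ consist of the $k$-subsets of $V$ on which $f$ vanishes.

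The number of neighbours in $W$ of a $(k-1)$-set is a sum of $r$-wise independent indicators. Its mean is $\nu\ge(\rho n-k)/q=\Omega(q)$, and its $r$th central moment is $O(\nu^{r/2})$. So it is below $\nu/2$ with probability $O(q^{-r/2})$. A union bound over at most $q^{s(k-1)}$ sets gives the first property with high probability.

For distinct $(k-1)$-sets $S_1,\dots,S_s$, let $N$ count the points $x\in\mathbb F_q^s\setminus\bigcup S_i$ with $f(S_i,x)=0$ for all $i$. Independence gives $\mathbb E\binom Nr\le1$, so $\Pr(N\ge q/2)=O(q^{-r})$. There are at most $q^{s^2(k-1)}$ choices of the sets. So with high probability, for every choice the polynomials $f(S_i,\cdot)$ have fewer than $q/2+ks$ common zeros. By Bukh's lemma they then have at most $C$. Take $t_0>C$. ∎

### 6.2 The case $\sigma\ge1/p$

Part (ii) is (1). For the other parts, split the vertices into sets $A$ and $B$ with $|A|=\sigma n-1$. Take all $k$-sets meeting $A$, together with a $k$-graph $J$ on $B$. There is no $K$-factor if every copy of $K$ has at least $a_1$ vertices in $A$. This holds when $J$ is empty, which gives the lower bound in (i).

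For (iii), take $J$ from Lemma 7 with $V=W=B$ and $s=P$. The minimum codegree is $\sigma n+\Omega(n^{1-1/s})$. Suppose a copy of $K$ has fewer than $a_1$ vertices in $A$, and let its $i$th class have $b_i$ vertices in $B$. Then
$$\prod_{i<k}\frac{b_i}{a_i}\ \ge\ 1-\sum_{i<k}\frac{a_i-b_i}{a_i}\ \ge\ \frac1{a_1},$$
so $b_1\cdots b_{k-1}\ge s$. Also $b_k>a_k-a_1\ge a_k-s$. If $a_k\ge s+t_0$, this contradicts the choice of $J$.

### 6.3 The case $\sigma<1/p$

Set $c=-1$. Given $0\le\lambda=o(n)$, choose a labelling with
$$|W_0|=n/p-(p-1)\lambda+O(1),\qquad |W_j|=n/p+\lambda+O(1)\quad(j\ne0).$$
By moving one vertex from $W_0$ to $W_1$ if necessary, ensure that
$$g\nmid|W_1|\ \text{ if }g>1,\qquad \ell(V)\ne-a_1n/m\ \text{ if }g=1.\tag{5}$$

Let $J$ be a $k$-graph in which every $(k-1)$-set has at least $p\lambda$ neighbours in $W_1$. Let $H$ consist of all proper $k$-sets, together with those edges of $J$ that have label sum $0$ and meet $W_1$.

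A $(k-1)$-set with label sum $-1$ has degree at least $|W_0|-k+p\lambda$. Any other $(k-1)$-set has degree at least $|W_j|-k$ for some $j\ne0$. Thus $\delta(H)\ge n/p+\lambda-O(1)$.

If all edges of a copy of $K$ are proper, then each of its classes has constant label. Such a copy meets $W_1$ in a multiple of $g$ vertices, and for $g=1$ its label sum is $-a_1$. By (5), such copies cannot form a factor. Taking $\lambda=0$ and $J$ empty gives the lower bound in (i).

Edges of $H$ have only two possible label sums. So each class of any copy of $K$ carries at most two labels.

**Proof of (iii).** Take $\lambda=n^{1-1/s}/(5p^2)$, and take $J$ from Lemma 7 with $W=W_1$ and $s=Q$. Suppose $a_{k-1}\ge2\max\{s,t_0\}$. Consider a copy of $K$ with classes $U_1,\dots,U_k$. Choose $X\subseteq U_{k-1}$ and $Y\subseteq U_k$, each of constant label and of size $\max\{s,t_0\}$. Let $Z$ range over the $s$ transversals of $U_1,\dots,U_{k-2}$.

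For fixed $Z$, the edges $Z\cup\{x,y\}$ with $x\in X$ and $y\in Y$ have the same label sum. They cannot all lie in $J$, so they are all proper.

Suppose some $x'\in U_{k-1}$ has a label different from that of $X$. Then all edges $Z\cup\{x',y\}$ with $y\in Y$ are stray. So the $s$ sets $Z\cup\{x'\}$ have $t_0$ common neighbours in $J$, which is impossible. Hence $U_{k-1}$ has constant label, and likewise so does $U_k$. All edges of the copy are therefore proper, and $H$ has no $K$-factor.

**Proof of (ii).** Here $a_{k-2}\ge2$. Take $\lambda=\sqrt n/(30p^2)$ and a prime $q\in[10\sqrt n,20\sqrt n]$. Place the vertices at distinct points of $\mathbb F_q^2$ by filling the columns $\{x\}\times\mathbb F_q$ in the order $x=0,1,2,\dots$. Place $W_0$ first, then $W_1$, and so on, starting each $W_j$ in a new column. Fewer than $q/2$ columns are used.

Let $J$ consist of the $k$-sets whose points sum to a point of the parabola $\Pi=\{(x,x^2):x\in\mathbb F_q\}$. For any $(k-1)$-set, each column contains exactly one point that completes its sum to a point of $\Pi$. So the set has at least $|W_1|/q-k\ge p\lambda$ neighbours in $W_1$.

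If $y$, $y+u$, $y+u'$ and $y+u+u'$ all lie in $\Pi$, then the first coordinates satisfy $2u_1u'_1=0$. Since $\Pi$ has one point in each column, $u=0$ or $u'=0$.

Fix a copy of $K$ in $H$. Call a class *mixed* if it carries two labels. A *switch* is one of the following operations on an edge of the copy:

- replace a vertex by another vertex with the same class and the same label;
- if $p=2$, replace a vertex of $W_0$ by a vertex of $W_1$ in each of two mixed classes.

A switch preserves the label sum and changes the sum of the points by a nonzero vector. For the second kind, this holds because the first coordinate increases by an integer strictly between $0$ and $q$.

Take two switches on disjoint sets of classes, and any one vertex from each remaining class. We obtain four edges with the same label sum. By the property of $\Pi$ they cannot all lie in $J$, so they are proper. The remaining vertices were arbitrary, so:

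> $(\dagger)$ If two switches use disjoint sets of classes, then no other class is mixed.

*Suppose $p\ge3$ or $a_{k-2}\ge3$.* For $p\ge3$, two mixed classes would produce at least three label sums, so at most one class is mixed. Suppose some class is mixed. Two of the three largest classes are different from it. Each of these contains two vertices with the same label, since it is either unmixed or of size at least three. This contradicts $(\dagger)$.

So no class is mixed, and all edges of the copy have the same label sum. Switches in the two largest classes show that the edges are proper. Hence there is no factor.

*Suppose $p=2$ and $a_{k-2}=2$.* Then all $a_i$ are even and $g=2$, so $|W_1|$ is odd. Call a class *odd* if it meets $W_1$ in an odd number of vertices. Odd classes are mixed, and every other class contains two vertices with the same label.

A factor would contain a copy with an odd number of odd classes. Set one odd class aside and pair up the others. Each pair supports a switch, and so does each class that is not odd. By $(\dagger)$ there can be only one such switch. So $k=3$ and all three classes are odd. The copy then has an edge inside $W_0$, but $H$ has no such edge.

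This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

Write $N=n/m$, and note that $m\equiv k\pmod p$. Given $\ell$ and $c$, the *defect* of a $k$-set $e$ is $\operatorname{df}(e)=\ell(e)-c$. Since $t\equiv1\pmod p$, every copy $T$ of $F$ satisfies
$$\ell(V(T))-c=\sum_{e\in T}\operatorname{df}(e).\tag{6}$$

Put $\kappa_j=1$ if $kj=c$ in $\mathbb Z_p$, and $\kappa_j=0$ otherwise. A $(k-1)$-set with label sum $c-j$ has at most $k-2+\kappa_j$ vertices in $W_j$. Equality holds for sets consisting of $k-2$ vertices of $W_j$ and one further vertex of $W_{c-(k-1)j}$. Call these sets *$j$-critical*.

### 7.1 The lower bound

Call an integer $y$ *feasible* if there are $c\in\mathbb Z_p$ and integers $w_j$, for $j\in\mathbb Z_p$, such that
$$\sum_jw_j=n,\qquad w_j\ge y+\kappa_j,\qquad \sum_jjw_j\not\equiv cN\pmod p.$$

**Lemma 8.** *The largest feasible integer is $\lfloor(n-2)/p\rfloor+\varepsilon=\theta+k-3$.*

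*Proof.* First take $y=\lfloor(n-2)/p\rfloor$ and $c=1$. Then $\sum\kappa_j\le1$, so the lower bounds on the $w_j$ sum to less than $n$. A spare unit can be placed so that the last condition holds. So this $y$ is feasible.

Now let $y$ be larger. Feasibility requires $n-1\le py\le n-\sum\kappa_j$.

If $p\nmid k$, then $\sum\kappa_j=1$. So $n=py+1$ and $w_j=y+\kappa_j$. As $kN\equiv n\equiv1$, the unique $j$ with $\kappa_j=1$ is $cN$. The last condition becomes $y\binom p2\not\equiv0\pmod p$. This holds exactly when $p=2$ and $n\equiv3\pmod4$.

If $p\mid k$, then $p\mid n$. So $n=py$, $c\ne0$, and every $w_j$ equals $y$. We need $y\binom p2\not\equiv cN$ for some $c\ne0$. For odd $p$ this says $p\nmid N$. For $p=2$ it says that $n/2-N=N(m/2-1)$ is odd, that is, $4\mid m$ and $N$ is odd. ∎

For the largest feasible $y$, take a labelling with $|W_j|=w_j$, and take all proper $k$-sets as edges. The minimum codegree is at least $y-k+2=\theta-1$. By (6), an $F$-factor would force $\ell(V)=cN$. Hence $\delta(n,F)\ge\theta$.

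### 7.2 The upper bounds

Suppose one of the upper bounds fails for infinitely many $n$. For these $n$, let $H$ have no $F$-factor and satisfy $\delta(H)=\delta(n,F)-1$. Then $\delta(H)\ge n/p-O(1)$.

The sunflower $F$ is a spanning subgraph of the complete $k$-partite $k$-graph $K$ with $b$ classes of size $1$ and $k-b$ classes of size $t$. This $K$ has $g=1$, $d=t-1$ and $\sigma=1/m<1/p$. So Proposition 6 applies. Put $\tau=\ell(V)-cN$. Parts (c) and (d), together with (6), give:

> $(\ddagger)$ No $F$-tiling of bounded size has total edge defect $\tau$.

In particular, the empty tiling shows that $\tau\ne0$.

Call a $(k-1)$-set *good* if it contains a $b$-set that lies in at least $\frac1{2p}\binom n{k-b}$ proper edges. By (a), almost every $(k-1)$-set is good. Any bounded matching whose edges each contain a good set extends greedily to an $F$-tiling by adding only proper edges. So no such matching has total defect $\tau$.

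By (A2), there are therefore no $p-1$ disjoint stray edges each containing a good set. Let $U$ be the vertex set of a maximal matching of such edges. Then $|U|\le k(p-2)$, and $U$ meets every stray edge that contains a good set.

Enumerate $U$ and pass to a subsequence on which $|U|$ is constant. We may also assume that, for each $v\in U$, the number of edges through $v$ with each given defect is $\Omega(n^{k-1})$ or $o(n^{k-1})$. Let $D_v$ be the set of defects of the first kind. By (a), $0\in D_v$.

Given any $z_v\in D_v$ for $v\in U$, we can greedily choose disjoint edges $S_v\cup\{v\}$ with $S_v$ good and with defects $z_v$. Thus $\tau\notin\sum_vD_v$, and (A3) gives
$$\sum_{v\in U}(|D_v|-1)\le p-2.\tag{7}$$

Almost every $(k-1)$-set $S$ is good, avoids $U$, and has no neighbour $v\in U$ with $\operatorname{df}(S\cup\{v\})\notin D_v$. For each $j$ there are $\Omega(n^{k-1})$ $j$-critical sets, so we can choose one with these three properties. All its neighbours outside $W_j$ lie in $U$. Writing $y=\delta(H)+k-2$, we obtain
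$$y+\kappa_j\le|W_j|+\big|\{v\in U:\ \ell(v)-j\in D_v\setminus\{0\}\}\big|.\tag{8}$$

**Part (ii).** Summing (8) over $j$ and using (7) gives $p(y-1)\le n-2-\sum\kappa_j$. If $\sum\kappa_j=0$, then $p\mid k$ and hence $p\mid n$. So in either case $p(y-1)\le n-3$. This is the upper bound in (ii).

**Part (i).** It suffices to show that $|D_v|=1$ for every $v\in U$. Indeed, (8) and $\tau\ne0$ then show that $y$ is feasible, and Lemma 8 gives $\delta(H)\le\theta-1$. For $p=2$ the set $U$ is empty, so we may assume $p\ge3$.

Call a defect *heavy* at a $b$-set $Z$ if more than $mn^{k-b-1}$ edges containing $Z$ have that defect. Every $b$-set lies in $\Omega(n^{k-b})$ edges, so it has a heavy defect.

Suppose $Z$ has two heavy defects $z\ne z'$. For any $0\le i\le p-1$, we can greedily build a copy of $F$ with kernel $Z$ that has $i$ edges of defect $z$ and $t-i$ edges of defect $z'$. For some $i$ its total defect is $\tau$, contradicting $(\ddagger)$. So each $b$-set $Z$ has a unique heavy defect $\chi(Z)$, which we call its *colour*. Fix $v\in U$.

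*Case $b\le k-2$.* Call an edge $e\ni v$ *inconsistent* if it contains a $b$-set $Z\ni v$ with $\chi(Z)\ne\operatorname{df}(e)$. There are $O(n^{b-1}\cdot n^{k-b-1})=O(n^{k-2})$ inconsistent edges.

Since $b+1\le k-1$, every $(b+1)$-set lies in $\Omega(n^{k-b-1})$ edges. If it contains two $b$-sets through $v$ of different colours, then all these edges are inconsistent. So only $O(n^{b-1})$ of the $\Theta(n^b)$ sets of size $b+1$ through $v$ contain two such $b$-sets.

Choose $b-1$ random vertices and resample them one at a time. With probability $1-O(1/n)$, the colour of the set they form with $v$ never changes. So almost all $b$-sets through $v$ have the same colour. All but $o(n^{k-1})$ edges through $v$ then have this colour as their defect, and $|D_v|=1$.

*Case $b=k-1$ and $p=3$.* Every $(k-1)$-set has all but $O(1)$ of its neighbours in a single $W_j$, and has degree at least $n/3-O(1)$. So Lemma 4 applies to the link of $v$ and gives a set $\mathcal T\subseteq\mathbb Z_3^{k-1}$.

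For a $(k-2)$-tuple $\mathbf j$, let $\psi(\mathbf j)$ be the coordinate sum of its extension in $\mathcal T$. The image of $\psi$ is a translate of $D_v$. By (7), it has at most two elements.

Fix all but one coordinate of $\mathbf j$. Map the value $i$ of the free coordinate to the extending label $\pi(i)$. Since $\mathcal T$ is permutation-invariant, $\pi$ is an involution of $\mathbb Z_3$. It is not the identity, for then $i+\pi(i)$ would take three values. So it is a transposition, and $i+\pi(i)$ is constant. Thus $\psi$ does not depend on any one coordinate, and $|D_v|=1$.

This completes the proof of Theorem 3. ∎

### 7.3 The value $\theta+1$ occurs

Let $F=F^3_{2,6}=K(1,1,6)$ and $40\mid n$. Then $p=5$ and $\theta=n/5-1$. Label $n-1$ vertices so that
$$(|W_0|,\dots,|W_4|)=(\theta+1,\ \theta,\ \theta+2,\ \theta+1,\ \theta).$$
Take all triples with label sum $0$. Add one unlabelled vertex $v$, whose link consists of all pairs with labels $\{0,0\}$, $\{1,3\}$ or $\{2,4\}$.

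Before $v$ is added, these pairs have degree $\theta-1$, and all other labelled pairs have degree at least $\theta$. Pairs containing $v$ also have degree at least $\theta$. So the minimum codegree is $\theta$.

A copy of $F$ avoiding $v$ has label sum $0$. A copy containing $v$ consists of $v$, a pair from its link, and five further vertices with a common label. Its labelled vertices therefore sum to $0$, $1$ or $4$. The sum of all labels is $2$ modulo $5$, so there is no $F$-factor. With Theorem 3(ii), this gives
$$\delta(n,K(1,1,6))=n/5=\theta+1$$
for all large $n$ divisible by $40$.

## References

1. B. Bukh, Random algebraic construction of extremal graphs, *Bull. London Math. Soc.* 47 (2015); arXiv:1409.3856.
2. A. Czygrinow, L. DeBiasio and B. Nagle, Tiling 3-uniform hypergraphs with $K_4^3-2e$, *J. Graph Theory* 75 (2014), 124–136.
3. P. Erdős, On extremal problems of graphs and generalized graphs, *Israel J. Math.* 2 (1964), 183–190.
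4. P. Erdős and M. Simonovits, Supersaturated graphs and hypergraphs, *Combinatorica* 3 (1983), 181–192.
5. W. Gao, J. Han and Y. Zhao, Codegree conditions for tiling complete $k$-partite $k$-graphs and loose cycles, *Combin. Probab. Comput.* 28 (2019); arXiv:1612.07247.
6. J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, *Trans. Amer. Math. Soc.* 369 (2017).
7. J. Han and A. Treglown, The complexity of perfect matchings and packings in dense hypergraphs, *J. Combin. Theory Ser. B* 141 (2020).
8. X. Hou, B. Liu and Y. Ma, Codegree conditions for tilling balanced complete 3-partite 3-graphs and generalized 4-cycles, arXiv:1805.05742.
9. P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, *Mem. Amer. Math. Soc.* 233 (2015).
10. A. Lo and K. Markström, $F$-factors in hypergraphs via absorption, *Graphs Combin.* 31 (2015).
11. J. Ma, X. Yuan and M. Zhang, Some extremal results on complete degenerate hypergraphs, *J. Combin. Theory Ser. A* 154 (2018).
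12. R. Mycroft, Packing $k$-partite $k$-uniform hypergraphs, *J. Combin. Theory Ser. A* 138 (2016), 60–132.
13. V. Rödl, A. Ruciński and E. Szemerédi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, *J. Combin. Theory Ser. A* 116 (2009), 613–636.
14. L. Yu and X. Hou, Codegree threshold for tiling $k$-graphs with two edges sharing exactly $\ell$ vertices, arXiv:1808.02319.
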